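\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ov}{k^{\cO(\sqrt{k})}}

\title{Representative Sets of Product Families\\ by Two-Point Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The product of two set families consists of all disjoint unions of a set from the first and a set from the second. A $q$-representative subfamily of the product contains a set avoiding any $q$ given elements whenever the product does. Fomin, Lokshtanov, Panolan and Saurabh (2014) showed how to compute such a subfamily deterministically without listing the product. Their proof rests on separating collections, which they find by exhaustive search and then improve through seven rounds of hashing and splitting.

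We give a short proof of their theorem in which the separating collection is written down directly. There is no search for a good collection and no recursion, and one application of Chebyshev's inequality gives both the separation property and the degree bounds. For sets of sizes $p_1,p_2$ and $k=p_1+p_2+q$, the proof also lowers the overhead in size and time from $2^{\cO(k/\log\log\log k)}$ to $2^{\cO(\sqrt{k}\log k)}$.
\end{abstract}

\section{Introduction}

Let $\cL$ be a family of $p$-element subsets of a universe $U$ of size $n$. A subfamily $\widehat{\cL}$ is \emph{$q$-representative} if every set of at most $q$ elements that is avoided by a member of $\cL$ is also avoided by a member of $\widehat{\cL}$. A theorem of Bollob\'as~\cite{Bol} implies that $\binom{p+q}{p}$ sets always suffice. Since the work of Monien~\cite{Mon}, such subfamilies have been used to shrink the tables of dynamic programs, and fast algorithms for finding them are given in~\cite{FLPS16,SZ}.

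When a dynamic program merges two tables $\cL_1$ and $\cL_2$, the family to be represented is their \emph{product}
\[
\cL_1\bullet\cL_2=\{A\cup B : A\in\cL_1,\ B\in\cL_2,\ A\cap B=\emptyset\}.
\]
The main theorem of Fomin, Lokshtanov, Panolan and Saurabh~\cite[Theorem~3.1]{FLPS14} finds representatives without listing this family. Suppose that the sets of $\cL_i$ have size $p_i$, and let $p=p_1+p_2$ and $k=p+q$. For parameters $0<x_1,x_2<1$, put
\begin{equation}\label{eq:D}
D_0=\frac{1}{x_1^{p}(1-x_1)^{q}},\qquad
D_1=\frac{1}{x_1^{p_2}(1-x_1)^{q}(1-x_2)^{p_2}},\qquad
D_2=\frac{1}{x_1^{p_1}(1-x_1)^{q}x_2^{p_1}},
\end{equation}
and let $\Gamma=2^{\cO(k/\log\log\log k)}k^{\cO(1)}$. For additive weights bounded by $W$, their theorem gives a min $q$-representative family of $\cL_1\bullet\cL_2$ of size $\Gamma D_0\log n$ in time
\begin{equation}\label{eq:old}
\Gamma\, n\log n\log W\cdot\Big(D_0+\frac{1}{x_2^{p_1}(1-x_2)^{p_2}}+|\cL_1|D_1+|\cL_2|D_2\Big).
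\end{equation}

Nearly all of the proof goes into constructing a \emph{separating collection}. This is a deterministic substitute for a list of random subsets of $U$, each of which contains every element with probability $x$. It must separate all small disjoint pairs of sets. It must also have small \emph{degrees}: every small set is assigned only about as many members as would contain it in the random list, and these members can be enumerated quickly.

In~\cite{FLPS14}, such a collection is shown to exist by Chernoff bounds and is found by trying all set families, which takes doubly exponential time. To make the search affordable, a hashing lemma and a splitting lemma are applied in alternation seven times, with six parameters tracked through every round. The constructions for single families in~\cite{FLPS16,SZ} follow the same plan.

\medskip\noindent\textbf{Our results.}
We prove the theorem with a one-step construction. Theorem~\ref{thm:main} gives a family of size $\ov D_0\log n$ in time
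\[
\ov\Big(n\log n+\big(|\cL_1|D_1+|\cL_2|D_2\big)\log^2 n\log W\Big).
\]
Since $\ov\le\Gamma$, $D_0\ge1$ and $\log^2n=\cO(n\log n)$, these bounds imply the original ones for all values of the parameters. Our hidden constants do not depend on $x_1$ or $x_2$. Apart from textbook facts, we use only the standard hashing of $U$ into $k^2$ values (Proposition~\ref{prop:hash}), which~\cite{FLPS14} also takes as given.

\medskip\noindent\textbf{Applications.}
The $3.8408^kn^{\cO(1)}$ time algorithm of~\cite{FLPS14} for \textsc{Multilinear Monomial Detection} uses the theorem through a corollary, which we recover as Corollary~\ref{cor:small}. The base of the exponent does not change. The same paper has a separate theorem on linear matroids, which does not use separating collections and which we do not treat.

\medskip\noindent\textbf{Our methods.}
We cut the universe into about $\sqrt{k}$ blocks, each holding about $\sqrt{k}$ of the $k$ elements that matter. On these few elements, a random polynomial of degree about $\sqrt{k}$ defines a truly random subset. There are too many such polynomials to use all of them in every block, so we use only an initial segment of a line $\alpha+\lambda\beta$ in the space of polynomials.

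The key point is that \emph{one line serves all blocks, and we never have to find a good line}. A line is described by $\cO(\sqrt{k}\log k)$ bits, so we can afford to include every line. It is then enough that each fixed instance of the separation property is met by some line. This needs a union bound over polynomially many events, rather than over all pairs of sets, and pairwise independence is strong enough for that. The degree bounds hold by definition, because a query skips every line on which its answer would be too long. Chebyshev's inequality is two-sided, so the estimate that finds a separating set also shows that its line is not skipped.

The ingredients are classical. Hashing to $k^2$ values, cutting into intervals and taking a product over the intervals is the scheme of Naor, Schulman and Srinivasan~\cite{NSS}. They handle each interval by a greedy search, and do not bound degrees. A split into $\sqrt{k}$ blocks is used by Lokshtanov, Saurabh and Zehavi~\cite{LSZ} and by Nederlof~\cite{Ned}. Limited independence from polynomials goes back to Joffe~\cite{Jof}, and sampling along a line is the two-point sampling of Chor and Goldreich~\cite{CG}. The closest precedent we know for sharing a line is in the cover-free families of Gabizon, Lokshtanov and Pilipczuk~\cite{GLP} and of Bshouty and Gabizon~\cite{BG}, where a hitting set for rectangles correlates the choices in different blocks. The step from separating collections to products in Section~\ref{sec:product} is the argument of~\cite{FLPS14}, with buckets in place of their auxiliary graph. What is new is the construction in Section~\ref{sec:collection}.

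\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$ and assume $n,W\ge2$. All algorithms are deterministic, and operations on indices and on elements of $U$ have unit cost.

\medskip\noindent\textbf{Weights and representative families.}
A \emph{$p$-family} is a family of sets of size $p$. A function $w:2^U\to\mathbb{N}$ is \emph{additive} if $w(X)+w(Y)=w(X\cup Y)+w(X\cap Y)$ for all $X,Y$. Its maximum is denoted by $W$. Computing and comparing weights of sets of size at most $k$ takes time $k^{\cO(1)}\log W$.

\begin{definition}
A subfamily $\widehat{\cL}\subseteq\cL$ is \emph{min $q$-representative}, written $\widehat{\cL}\subseteq^q_{minrep}\cL$, if for every $X\in\cL$ and every $C\subseteq U\setminus X$ with $|C|\le q$, some $\widehat X\in\widehat{\cL}$ satisfies $\widehat X\cap C=\emptyset$ and $w(\widehat X)\le w(X)$.
\end{definition}

\noindent\textbf{Patterns.}
A \emph{pattern} is a pair $\sigma=(X,Y)$ of disjoint subsets of $U$. It is a \emph{$(p,q)$-pattern} if $|X|\le p$ and $|Y|\le q$. Its \emph{subpatterns} are the pairs $(X',Y')$ with $X'\subseteq X$ and $Y'\subseteq Y$. For $V\subseteq U$ we write $\sigma|V=(X\cap V,Y\cap V)$. A set $F$ \emph{fits} $\sigma$ if $X\subseteq F$ and $Y\cap F=\emptyset$. Given $0<x<1$, let
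\[
\mu(\sigma)=x^{|X|}(1-x)^{|Y|}.
\]
This is the probability that $\sigma$ is fitted by a set containing each element independently with probability $x$.

\medskip\noindent\textbf{Hashing.}
We use the following result of Alon, Yuster and Zwick.

\begin{proposition}[\cite{AYZ}; see also~\cite{NSS}]\label{prop:hash}
For $k\ge2$, one can tabulate in time $k^{\cO(1)}n\log n$ a family of $k^{\cO(1)}\log n$ functions $h:U\to[k^2]$ such that every subset of $U$ of size at most $k$ is mapped injectively by one of them.
\end{proposition}

\section{Computing representative sets of a product}

We first build the separating collections and then combine two of them. Throughout, $k\ge2$.

\subsection{An explicit separating collection}\label{sec:collection}

We refer to the members of a collection by short names, called keys, so that the sets themselves need not be stored.

\begin{definition}
Let $p+q\le k$. An \emph{$n$-$p$-$q$-separating collection} consists of a set $\cK$ of \emph{keys}, a set $F_\kappa\subseteq U$ for each $\kappa\in\cK$, and a list $\chi(\sigma)\subseteq\cK$ for each $(p,q)$-pattern $\sigma$, such that
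\begin{enumerate}
\item[\rm(S1)] $F_\kappa$ fits $\sigma$ for every $\kappa\in\chi(\sigma)$;
\item[\rm(S2)] if $\sigma_1,\dots,\sigma_r$, where $r\le2k$, are subpatterns of a single $(p,q)$-pattern, then the lists $\chi(\sigma_1),\dots,\chi(\sigma_r)$ have a key in common.
\end{enumerate}
\end{definition}

We will only need $r\le3$. With larger $r$, the lists $\chi(A,\emptyset)$ and $\chi(\emptyset,B)$ form a generalized separating collection in the sense of~\cite{FLPS14}. So the next lemma also implies Lemma~3.1 of that paper.

\begin{lemma}\label{lem:collection}
Let $p+q\le k$, let $0<x<1$, and put $\rho=x^p(1-x)^q$. There is an $n$-$p$-$q$-separating collection with
\[
|\cK|\le\ov\cdot\frac{1}{\rho}\cdot\log n
\qquad\text{and}\qquad
|\chi(\sigma)|\le\ov\cdot\frac{\mu(\sigma)}{\rho}\cdot\log n
\]
for every $(p,q)$-pattern $\sigma$. After an initialization in time $\ov n\log n$, each list $\chi(\sigma)$ can be output in time $\ov(\mu(\sigma)/\rho)\log n$. A key is a string of $k^{\cO(1)}$ symbols from an alphabet of size $k^{\cO(1)}\log n$, and membership in $F_\kappa$ can be tested in time $k^{\cO(1)}$.
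\end{lemma}

The proof needs one auxiliary fact, the two-point sampling bound of~\cite{CG}.

\begin{lemma}\label{lem:line}
Let $\lambda_1,\dots,\lambda_N$ be distinct elements of a finite field $\Omega$, and let $E\subseteq\Omega$ have density $\delta>0$. Choose $\alpha,\beta\in\Omega$ independently and uniformly, and let $Z$ be the number of $j\in[N]$ with $\alpha+\lambda_j\beta\in E$. Then $0<Z<2N\delta$ with probability at least $1-1/(N\delta)$.
\end{lemma}

\begin{proof}
Each point $\alpha+\lambda_j\beta$ is uniform. For $j\ne j'$, the map $(\alpha,\beta)\mapsto(\alpha+\lambda_j\beta,\alpha+\lambda_{j'}\beta)$ is a bijection, so the points are pairwise independent. Hence $Z$ has mean $N\delta$ and variance at most $N\delta$. By Chebyshev's inequality, $\Pr[\,|Z-N\delta|\ge N\delta\,]\le1/(N\delta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:collection}]
Let $s=\lceil\sqrt{k}\,\rceil$ and fix a prime $Q$ with $3k^2<Q\le6k^2$. We may assume that $x=a/Q$ with $a\in[Q-1]$. Indeed, replace $x$ by $\lceil(Q-1)x\rceil/Q$. Both $x$ and $1-x$ keep at least a $(1-1/Q)$ fraction of their values, so $1/\rho$ and $\mu(\sigma)/\rho$ grow by a factor of at most $(1-1/Q)^{-k}\le2$.

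Let $\Omega$ be the set of polynomials of degree at most $s$ over $\mathbb{F}_Q$. Multiplication modulo an irreducible polynomial of degree $s+1$ makes $\Omega$ a field. List its elements as $\lambda_1,\dots,\lambda_{Q^{s+1}}$, and regard $[k^2]$ as a subset of $\mathbb{F}_Q$.

\paragraph{Construction.}
A \emph{seed} $\theta$ is any choice of
\begin{itemize}
\item a function $h$ from Proposition~\ref{prop:hash};
\item a partition of $[k^2]$ into $s$ possibly empty intervals $I_1,\dots,I_s$;
\item integers $p_i,q_i\ge0$ for $i\in[s]$, with $p_i+q_i\le s$, $\sum_ip_i\le p$ and $\sum_iq_i\le q$;
\item two polynomials $\alpha,\beta\in\Omega$.
\end{itemize}
The number of seeds is at most $k^{\cO(1)}\log n\cdot(k^2+1)^s(s+1)^{2s}Q^{2s+2}=\ov\log n$. Given a seed, define for $i\in[s]$ and $f\in\Omega$
\[
U_i=h^{-1}(I_i),\qquad
N_i=\Big\lceil\frac{Q}{x^{p_i}(1-x)^{q_i}}\Big\rceil,\qquad
R(f)=\{u\in U: f(h(u))\in\{0,\dots,a-1\}\}.
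\]
The \emph{blocks} $U_i$ partition $U$. Since $x$ and $1-x$ are at least $1/Q$, we have $N_i\le Q^{s+1}$. Thus the sets $R_j=R(\alpha+\lambda_j\beta)$ are defined for all $j\le N_i$.

A key is a seed together with one index for each block:
\[
\kappa=(\theta,j_1,\dots,j_s)\ \text{ with } j_i\in[N_i],\qquad
F_\kappa=\bigcup_{i=1}^s\,(R_{j_i}\cap U_i).
\]
For a pattern $\sigma$, let $J_i(\sigma)=\{j\in[N_i]: R_j\text{ fits }\sigma|U_i\}$. We say that $\theta$ is \emph{good for $\sigma$} if
\begin{equation}\label{eq:good}
0<|J_i(\sigma)|<2N_i\,\mu(\sigma|U_i)\qquad\text{for all } i\in[s].
\end{equation}
The list $\chi(\sigma)$ is the union of $\{\theta\}\times J_1(\sigma)\times\dots\times J_s(\sigma)$ over all seeds $\theta$ that are good for $\sigma$. If $\kappa\in\chi(\sigma)$, then $F_\kappa$ fits $\sigma$ in every block, so (S1) holds.

\paragraph{Separation.}
Let $\sigma_1,\dots,\sigma_r$ be subpatterns of the $(p,q)$-pattern $\sigma_0=(X,Y)$. We look for a seed that is good for all of $\sigma_0,\dots,\sigma_r$. Choose $h$ injective on $X\cup Y$. As $|X\cup Y|\le s^2$, we can choose the intervals so that each block contains at most $s$ elements of $X\cup Y$. Put $p_i=|X\cap U_i|$ and $q_i=|Y\cap U_i|$. Finally, choose $\alpha$ and $\beta$ at random.

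Fix $\ell\in\{0,\dots,r\}$ and $i\in[s]$. The pattern $\sigma_\ell|U_i$ involves at most $s$ elements, and their images under $h$ are distinct. By interpolation, a uniform $f\in\Omega$ takes independent uniform values at these images. Hence the set $E=\{f\in\Omega: R(f)\text{ fits }\sigma_\ell|U_i\}$ has density
\[
\delta=\mu(\sigma_\ell|U_i)\ \ge\ x^{p_i}(1-x)^{q_i}\ \ge\ Q/N_i .
\]
By Lemma~\ref{lem:line}, condition~\eqref{eq:good} fails for this $\ell$ and $i$ with probability at most $1/Q$. There are $(r+1)s\le3k^2<Q$ pairs $(\ell,i)$, so some $\alpha,\beta$ give a seed $\theta$ that is good for every $\sigma_\ell$.

Now pick $j_i\in J_i(\sigma_0)$ for each $i$, which is possible by~\eqref{eq:good}. A set that fits a pattern fits its subpatterns, so $j_i\in J_i(\sigma_\ell)$ for all $\ell$. Thus $(\theta,j_1,\dots,j_s)$ lies in every $\chi(\sigma_\ell)$, which proves (S2).

\paragraph{Size and running time.}
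Each seed has $\prod_iN_i\le(2Q)^s/\rho$ keys. Since $\prod_i\mu(\sigma|U_i)=\mu(\sigma)$, condition~\eqref{eq:good} shows that a good seed contributes at most $(4Q)^s\mu(\sigma)/\rho$ keys to $\chi(\sigma)$. Multiplying by the number of seeds gives both size bounds.

The initialization tabulates the hash functions and finds $Q$ and the irreducible polynomial by trial division, in total time $\ov n\log n$. A key is written as the index of $h$ followed by $k^{\cO(1)}$ integers less than $Q$. Membership in $F_\kappa$ is tested by one table lookup and $k^{\cO(1)}$ arithmetic operations.

To output $\chi(\sigma)$, we go through all seeds. For each one we compute the sets $J_i(\sigma)$ by testing every $j\le N_i\le Q^{s+1}$ on the at most $k$ elements of $\sigma$. We then check~\eqref{eq:good}, and list the product if it holds. This costs $\ov$ per seed and $k^{\cO(1)}$ per key listed, which is within the bound because $\mu(\sigma)/\rho\ge1$.
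\end{proof}

\subsection{The product theorem}\label{sec:product}

One collection will certify that $A\cup B$ avoids a third set, and another that $A$ avoids $B$.

\begin{theorem}\label{thm:main}
Let $\cL_1$ be a $p_1$-family and $\cL_2$ a $p_2$-family over a universe $U$ of size $n$, and let $w:2^U\to\mathbb{N}$ be additive with maximum $W$. Let $p=p_1+p_2$ and $k=p+q$. For $0<x_1,x_2<1$, define $D_0,D_1,D_2$ by~\eqref{eq:D}. Then a family $\widehat{\cL}\subseteq^q_{minrep}\cL_1\bullet\cL_2$ of size at most $\ov D_0\log n$ can be computed in time
\[
\ov\Big(n\log n+\big(|\cL_1|D_1+|\cL_2|D_2\big)\log^2n\log W\Big).
\]
\end{theorem}

For $k\le1$, the proof below applies with $2$ in place of $k$ in Lemma~\ref{lem:collection} and in the bounds.

\begin{proof}
By Lemma~\ref{lem:collection}, we initialize an $n$-$p$-$q$-separating collection $(\cK,F,\chi)$ with parameter $x_1$, and an $n$-$p_1$-$p_2$-separating collection $(\cK',F',\chi')$ with parameter $x_2$.

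\paragraph{Algorithm.}
Call each pair $(\kappa,\kappa')\in\cK\times\cK'$ a \emph{bucket}.
\begin{enumerate}
\item Put each $A\in\cL_1$ into the buckets $\chi(A,\emptyset)\times\chi'(A,\emptyset)$, and each $B\in\cL_2$ into the buckets $\chi(B,\emptyset)\times\chi'(\emptyset,B)$.
\item In every bucket that received sets from both families, take a lightest set from each family. Their union is the \emph{candidate} of the bucket.
\item For each $\kappa\in\cK$, add to $\widehat{\cL}$ one lightest candidate from the buckets $(\kappa,\cdot)$, if there is any.
\end{enumerate}
Then $|\widehat{\cL}|\le|\cK|\le\ov D_0\log n$.

\paragraph{Correctness.}
Suppose that $A\in\cL_1$ and $B\in\cL_2$ lie in a bucket $(\kappa,\kappa')$. By (S1), the set $F'_{\kappa'}$ contains $A$ and avoids $B$, and $F_\kappa$ contains both. So the candidate of this bucket belongs to $\cL_1\bullet\cL_2$ and is a subset of $F_\kappa$.

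Now let $A\in\cL_1$, $B\in\cL_2$ and $C$ be pairwise disjoint, with $|C|\le q$. Applying (S2) to subpatterns of $(A\cup B,C)$ and of $(A,B)$, we obtain keys
\[
\kappa\in\chi(A,\emptyset)\cap\chi(B,\emptyset)\cap\chi(\emptyset,C)
\qquad\text{and}\qquad
\kappa'\in\chi'(A,\emptyset)\cap\chi'(\emptyset,B).
\]
The bucket $(\kappa,\kappa')$ receives both $A$ and $B$. By additivity, its candidate weighs at most $w(A\cup B)$, and hence so does the set kept for $\kappa$ in Step~3. That set is contained in $F_\kappa$, which avoids $C$ by (S1).

\paragraph{Running time.}
By Lemma~\ref{lem:collection}, the four lists in Step~1 have the following lengths and query times, each up to a factor of $\ov\log n$:
\[
\begin{aligned}
\chi(A,\emptyset)&:\ x_1^{-p_2}(1-x_1)^{-q}, &\qquad \chi'(A,\emptyset)&:\ (1-x_2)^{-p_2},\\
\chi(B,\emptyset)&:\ x_1^{-p_1}(1-x_1)^{-q}, &\qquad \chi'(\emptyset,B)&:\ x_2^{-p_1}.
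\end{aligned}
\]
So Step~1 produces at most $M=\ov(|\cL_1|D_1+|\cL_2|D_2)\log^2n$ records of the form (bucket, set), and runs within the same bound. Radix sort orders the records by $(\kappa,\kappa')$ in time $k^{\cO(1)}(M+\log n)$. Steps~2 and~3 are then one pass over the sorted records, in time $k^{\cO(1)}M\log W$. Adding the initialization time gives the claimed bound.
\end{proof}

A second application of the theorem brings the size close to the Bollob\'as bound, and yields Corollary~1 of~\cite{FLPS14}.

\begin{corollary}\label{cor:small}
In Theorem~\ref{thm:main}, the size of $\widehat{\cL}$ can be reduced to $\ov\binom{k}{p}\log n$ in additional time $\ov\big(n\log n+(k/q)^qD_0\log^3n\log W\big)$, where $(k/q)^q=1$ if $q=0$.
\end{corollary}

\begin{proof}
If $p=0$ or $q=0$, one lightest set suffices. Otherwise, apply Theorem~\ref{thm:main} to $\widehat{\cL}\bullet\{\emptyset\}$ with parameters $x=p/k$ and $1-1/k$. The output represents $\cL_1\bullet\cL_2$, because representation is transitive. Denote the quantities~\eqref{eq:D} for this call by $D_0',D_1',D_2'$.

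The largest of the $k+1$ terms in the binomial expansion of $(x+(1-x))^k$ is $\binom{k}{p}x^p(1-x)^q$. Hence $D_0'\le(k+1)\binom{k}{p}$, which gives the size. For the time, note that $D_1'=(k/q)^q$. Also $D_2'=(1-1/k)^{-p}D_0'\le4D_0$, since $x=p/k$ maximizes $x^p(1-x)^q$.
\end{proof}

\section{Conclusion}

Separating collections with small degrees can be obtained without searching for them. It is enough to share one line of polynomials among all blocks, to include every line, and to let each query skip the lines that are bad for it. Two questions remain.
\begin{enumerate}
\item The universal sets of~\cite{NSS} have overhead $k^{\cO(\log k)}$. Can a construction without search match this while keeping the degree bounds?
\item Nederlof~\cite{Ned} detects weighted multilinear monomials in skewed circuits in deterministic time $2^{k+o(k)}$ times a polynomial. Can products of two large families be handled as fast?
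\end{enumerate}

\end{document}
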